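# Reflection and transmission of slow dark-bright solitons by weak and strong impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a scattering theorem for a slow dark-bright soliton that meets a localized impurity, working with the full Gross-Pitaevskii equations in the Manakov limit. For weak impurities of arbitrary shape, we obtain the sharp boundary between reflection and transmission and show that the outcome persists for all later times. For impurities of arbitrary strength, away from resonances, the force on the soliton is fixed by one linear reflection amplitude at imaginary wavenumber. It follows that identical barriers of any height reflect slow solitons, and that a well in the bright component has infinitely many reflection windows. For these collisions at speed of order $\delta$, the fraction of bright atoms left behind is at most $\delta^{3-o(1)}$.

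## I. Introduction

Two-component Bose-Einstein condensates with repulsive interactions support dark-bright (DB) solitons, in which a density notch in one species confines a packet of the other [1]. Álvarez *et al.* [2] studied their collisions with Gaussian impurities. Their main result is a numerical state diagram in the plane of the two impurity amplitudes. Identical impurities gave particle-like scattering. A barrier in one component acted like a well in the other. A well in the bright component gave alternating windows of reflection and trapping, which their particle picture did not describe.

The analytical work on this problem has been formal and restricted to weak impurities. It includes adiabatic perturbation theory [3], which showed that a bright-component well repels the soliton, and a variational approximation [4]. For one-component dark solitons, effective potentials and sound emission were studied in Refs. [5,6]. For bright solitons, reflection from wells has been attributed to the interaction with trapped modes [7].

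On the rigorous side, finite-time particle dynamics is known for bright solitons in slowly varying or weak potentials [8,9]. Effective dynamics has recently been studied for gray solitons in a slowly varying momentum field [10], and the effect of a delta potential on the tail interaction of two bright solitons is treated in Ref. [11]. DB waves have been constructed variationally [12], and orbital stability has been proved for the branch with no bright atoms [13]. We know of no earlier proof that a DB soliton is reflected or transmitted by an impurity, even a weak one.

Here we give such a proof, and we go beyond weak impurities. Section II introduces the model and states the theorem. Section III derives the resulting state diagram, and Section IV contains the proof. Section V summarizes what remains open.

## II. Model and main result

### A. Gross-Pitaevskii equations and dark-bright solitons

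We take equal coupling constants and no axial trap:

$$i\partial_t\Psi_j=-\tfrac12\partial_x^2\Psi_j+\big(|\Psi_1|^2+|\Psi_2|^2-\mu_j+V_j\big)\Psi_j,\qquad j=1,2.\tag{1}$$

Here $\mu_1=1$, $\mu_2=1-\omega$, $\omega=\kappa^2/2$ and $0<\kappa<1$. The impurities are $V_j=\varepsilon W_j$. The real profiles $W_j$ are fixed and smooth, and they and their derivatives are $O(e^{-3|x|})$.

Put $\eta=\sqrt{1-\kappa^2}$ and $D=\sqrt{\kappa^2-c^2}$. For $V_j=0$, Eq. (1) has the DB soliton $Q_c(x-ct)$ [1], where

$$Q_c(y)=\kappa^{-1}\big(D\tanh Dy+ic,\ \ \eta De^{icy}\operatorname{sech}Dy\big),\qquad |Q_c|^2-1=-D^2\operatorname{sech}^2Dy .$$

We write $T=\tanh\kappa y$ and $S=\operatorname{sech}\kappa y$, so that $Q_0=(T,\eta S)$. Its bright atom number $N=2\eta^2/\kappa$ can take any positive value.

The soliton lives on the ground state $\phi>0$, obtained by minimizing the one-component energy. It solves

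$$\tfrac12\phi''=(\phi^2-1+V_1)\phi,\qquad \phi(\pm\infty)=1.$$

The Green function of $2-\frac12\partial_x^2$ shows that $\phi-1$ and its derivatives are $O(\varepsilon e^{-2|x|})$. Set

$$m=\phi^2,\qquad b=\phi'/\phi,\qquad Z=V_2-V_1,\qquad \langle f,g\rangle=\operatorname{Re}\int m\,\bar f\cdot g .$$

We divide out the background, as in Ref. [14]. With $\Psi=\phi\psi$, $\psi=(u,v)$, $n_\psi=|\psi|^2-1$ and $\Pi\psi=(0,v)$, Eq. (1) becomes

$$i\psi_t=G(\psi):=-\tfrac12\psi_{xx}-b\psi_x+m\,n_\psi\psi+(Z+\omega)\Pi\psi .\tag{2}$$

This equation conserves $\int m|v|^2$ and

$$F(\psi)=\int m\Big[\tfrac12|\psi_x|^2+\tfrac12m\,n_\psi^2+(Z+\omega)|v|^2\Big],$$

whose differential is $2\langle G(\psi),\cdot\rangle$.

We consider finite-energy data with $\psi_x\in H^2$. The standard Cauchy theory (see Ref. [13] for $V_j=0$) applies: subtracting the initial datum gives a semilinear problem in $H^3$. The conservation laws bound $\|\psi_x\|$, $\|n_\psi\|$ and hence $\|\psi\|_\infty$, so the solution is global. Unmarked norms are $L^2$ norms.

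### B. The effective particle

Let $\delta\ll1$ be the velocity scale, $L=\ln(1/\delta)$, and $M=2(\kappa+\kappa^{-1})$. In each of two regimes we define a potential $U$, an offset $a_*$, and a correction $z_a$ to the bright tail.

**Weak impurities** ($\varepsilon=\delta^2$). Here $a_*=0$, $z_a=0$, and

$$U(X)=\int\big(W_1-\eta^2W_2\big)(x)\,\operatorname{sech}^2\kappa(x-X)\,dx .\tag{3}$$

**Strong impurities** ($\varepsilon=1$, with no smallness condition on $W_j$). The operator

$$\mathcal H=-\tfrac12\partial_x^2-b\partial_x+Z=\phi^{-1}\big(-\tfrac12\partial_x^2+V_2+m-1\big)\phi$$

is self-adjoint in $L^2(m\,dx)$. We assume that $-\omega$ is not one of its eigenvalues. There is then a unique $\zeta\in H^2$ with $(\mathcal H+\omega)(e^{-\kappa x}+\zeta)=0$. It satisfies

$$\zeta=\kappa^{-1}e^{-\kappa|x|}*\big[(b\partial_x-Z)(e^{-\kappa x}+\zeta)\big],$$

and the bracket is $O(e^{-(2-\kappa)|x|})$. Therefore, together with the corresponding bounds on derivatives,

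$$\zeta=O(e^{-\kappa|x|}),\qquad \zeta=re^{\kappa x}+O(e^{(2-\kappa)x})\quad(x\to-\infty).\tag{4}$$

The real number $r$ is the left reflection amplitude of the potential $V_2+m-1$ at wavenumber $i\kappa$. We set

$$U(X)=4\kappa\eta^2r\,e^{2\kappa X},\qquad a_*=-L/\kappa,\qquad z_a=2\eta e^{\kappa a}\zeta .\tag{5}$$

In either regime, a *scattering orbit* is a global solution $X(\tau)$ of

$$MX''=-U'(X)$$

with $X'(-\infty)=\sigma>0$ and $X'(+\infty)=\pm\sigma$. The plus sign means transmission and the minus sign means reflection.

### C. The scattering theorem

Let $\Phi_{a,c}=Q_c(x-a)+(0,z_a)$. We measure a perturbation $w=(w_1,w_2)$ of a profile $\Phi$ centered at $a$ by

$$d^2=\|w_x\|^2+|w_1(a)|^2+\|w_2\|^2+\|\nu\|^2,\qquad \nu=|\Phi+w|^2-|\Phi|^2 .$$

Below, $\theta=\operatorname{diag}(\theta_1,\theta_2)$ contains the two phases.

**Theorem.** *Fix a regime, a scattering orbit $X$, an exponent $p\in(1,3/2)$ and $K\ge50/(\kappa\sigma)$. Put $t_\pm=\pm KL/\delta$. Suppose that*

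$$\psi(t_-)=Q_{\delta\sigma}(x-a_0)+w_0,\qquad a_0=a_*+X(\delta t_-),$$

*where $w_0$ has size $d\le\delta^{3/2}$. There is $\gamma>0$ such that, for all sufficiently small $\delta$, the following hold.*

*(i) On $[t_-,t_+]$ we have $\psi=e^{i\theta(t)}(\Phi_{a(t),c(t)}+w)$, with*

$$d\le\delta^p,\qquad |a-a_*-X(\delta t)|+|c/\delta-X'(\delta t)|\le\delta^\gamma .\tag{6}$$

*(ii) Suppose that the impurity is weak, or that it is strong and $\mathcal H+\omega>0$. Then for every $t\ge t_+$ we have $\psi=e^{i\theta}(Q_c(x-a)+w)$, with*

$$d\le\delta^p,\qquad |c-c(t_+)|+|\dot a-c(t_+)|\le C\delta^p .$$

In particular, the fraction of bright atoms that sit at the impurity or on the side opposite to the outgoing soliton is $O(\delta^{2p})$. This holds at $t_+$, and in case (ii) at all later times.

## III. The state diagram

Take $V_1=E_de^{-2x^2/\epsilon^2}$ and $V_2=E_be^{-2x^2/\epsilon^2}$, as in Ref. [2], and let $c_0=\delta\sigma$ be the incident speed.

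In the weak regime, $U$ is a multiple of an even function whose derivative is negative for $X>0$. The theorem therefore gives the sharp threshold

$$\Big(\kappa+\frac1\kappa\Big)c_0^2=(E_d-\eta^2E_b)\,I,\qquad I=\int e^{-2x^2/\epsilon^2}\operatorname{sech}^2\kappa x\,dx .\tag{7}$$

Precisely, let $c_0\to0$ with $E_{d,b}/c_0^2$ fixed. The soliton is permanently transmitted if the left side of (7) is larger, and permanently reflected if it is smaller. The ratio $-\eta^2$ between the two amplitudes holds for every $N$. To leading order in small $N$, it agrees with Ref. [3].

### A. Identical impurities

For $E_d=E_b=E$, the barrier height in (7) is $\kappa^2EI$. Weak identical wells thus always transmit. For barriers, weakness is not needed.

**Corollary 1.** *Let $V_1=V_2\ge0$ be fixed and not identically zero. Then $r>0$, and every sufficiently slow soliton, launched as in the theorem, is permanently reflected. During the collision, up to a time shift,*

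$$a(t)=\frac1{2\kappa}\ln\frac{Mc_0^2}{8\kappa\eta^2r}-\frac1\kappa\ln\cosh(\kappa c_0t)+o(1).\tag{8}$$

*Proof.* Write $f=e^{-\kappa x}$. Green's identity and (4) give

$$\int m(f+\zeta)(\mathcal H+\omega)f=-\tfrac12\big[m(\zeta f'-\zeta'f)\big]_{-\infty}^{\infty}=-\kappa r .$$

Also $(\mathcal H+\omega)f=(\kappa b+Z)f=-(\mathcal H+\omega)\zeta$. Integrating $mb=m'/2$ by parts, we obtain

$$\kappa r=\int\big[\kappa^2(1-m)-mZ\big]e^{-2\kappa x}dx+\langle\zeta,(\mathcal H+\omega)\zeta\rangle .\tag{9}$$

Here $Z=0$, so $\mathcal H\ge0$. The maximum principle gives $m\le1$, and $m\not\equiv1$. Hence $r>0$ and both parts of the theorem apply. Equation (8) is the explicit orbit in the potential (5). ∎

A heuristic comparison with Ref. [2] is possible, although its trap lies outside the theorem. Its parameters correspond to $\kappa\approx0.28$ and $I\approx4.5$. Inserting the harmonic trap $V_H$ into (3) gives the critical height $E=2V_H(x_0)/(\kappa I)\approx18$ Hz for release from $|x_0|=40\,\mu$m. The value reported there is about 20 Hz.

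### B. An impurity in one component

The equivalence observed in Ref. [2] now takes a precise form. For weak impurities, a bright amplitude $E_b$ acts as a dark amplitude $-\eta^2E_b$. For strong impurities, the limiting motion depends only on $V_2+m-1$. A dark barrier therefore acts as the bright well $m-1$ that it digs in the background.

**Corollary 2.** *Let $V_1=0$ and $V_2=-EW$, with $W=e^{-2x^2/\epsilon^2}$. There are depths*

$$0<E_1<E_1'<E_2<E_2'<\cdots\to\infty$$

*such that $r>0$ on $(0,E_1)$ and on each $(E_k',E_{k+1})$, while $r<0$ on each $(E_k,E_k')$. For fixed $E$ with $r>0$, sufficiently slow solitons are reflected along (8). For $E<E_1$ the reflection is permanent.*

*Proof.* The operator $\mathcal K=W^{1/2}(-\frac12\partial_x^2+\omega)^{-1}W^{1/2}$ is compact, positive and injective. Its eigenvalues are $1/E_k$, where the $E_k$ are the depths at which $\mathcal H$ has a bound state $f_k$ of energy $-\omega$. They are simple, with normalized eigenfunctions $W^{1/2}f_k$.

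Let $q=W^{1/2}e^{-\kappa x}$ have coefficients $q_k$ in this basis. The convolution formula for $\zeta$ gives

$$\kappa r=E\langle q,(1-E\mathcal K)^{-1}q\rangle=\sum_k\frac{EE_k}{E_k-E}\,q_k^2 .$$

The same Green function gives $e^{-\kappa x}f_k\to E_kq_k/\kappa$ as $x\to-\infty$. A nonzero solution of the bound-state equation cannot be $o(e^{\kappa x})$, so $q_k\ne0$.

Thus $r$ is positive below $E_1$, and increases strictly from $-\infty$ to $+\infty$ between consecutive poles. Finally, $\mathcal H+\omega>0$ for $E<E_1$. ∎

Each reflection window ends exactly when a bound state of the well crosses the chemical potential of the bright atoms.

## IV. Proof of the theorem

We use symplectic modulation [8,9], the weighted energy framework for black solitons [15], and a localized momentum [16]. The main difficulty is that the energy of a DB soliton decreases with its speed. Conservation of $F$ alone therefore does not bound the radiation.

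Throughout, $y=x-a$, $\langle y\rangle=1+|y|$, $Q=Q_c(y)$ and $\Phi=\Phi_{a,c}$. The components of $Q$ are $Q_1,Q_2$. The symbol $\tilde O$ allows a fixed power of $L$, and $o(\cdot)$ is uniform as $\delta\to0$. We repeatedly use

$$|w|\le Cd\langle y\rangle^{1/2},\qquad \|\nu_j\|_{H^1}\le Cd,\qquad \nu_j:=|\Phi_j+w_j|^2-|\Phi_j|^2 .$$

In parts A–D we work on an interval $[t_-,t]\subset[t_-,t_+]$ on which (6) holds, and we improve (6). On this interval $|c|\le C\delta$ and $|a|\le CL$. In the strong regime, also $e^{-D|a|}\le Ce^{\kappa a}\le C\delta$.

### A. The residual and the force

Define

$$R=G(\Phi)-ic\,\partial_a\Phi,\qquad h(a,c)=F(\Phi),\qquad \Omega=2\langle i\partial_c\Phi,\partial_a\Phi\rangle .$$

Then

$$\partial_ah=2\langle R,\partial_a\Phi\rangle,\qquad \partial_ch=-c\,\Omega+2\langle R,\partial_c\Phi\rangle .\tag{10}$$

At $c=0$ we have $\partial_cQ=i\Xi$, where $\Xi=(\kappa^{-1},\eta yS)$ and $\int\Xi\cdot Q_0'=M/2$. Hence $\Omega=M+\tilde O(\delta)$.

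**Lemma 1.** *After multiplication by $\langle y\rangle$, the functions $R$, $\partial_aR$ and $\delta\,\partial_cR$ are $\tilde O(\delta^2)$ in $L^1\cap L^2$. For some $\gamma_0>0$,*

$$\partial_ah=-\delta^2U'(a-a_*)+O(\delta^{2+\gamma_0}).\tag{11}$$

*Proof, weak regime.* Here $R=-bQ'+(m-1)n_QQ+Z\Pi Q$, which gives the bounds on $R$.

The integrand of $h$ is even in $c$. Up to $O(\delta^4)$, also after differentiation in $a$, the $a$-dependent part of $h$ is therefore

$$\int(m-1)\Big[\tfrac12|Q_0'|^2+\kappa^4S^4+\omega\eta^2S^2\Big]+\eta^2\int ZS^2 .$$

The bracket equals $\frac32\kappa^4S^4+\kappa^2\eta^2S^2=(1-\frac14\partial_y^2)(\kappa^2S^2)$. The equation for $\phi$ gives

$$(1-\tfrac14\partial_x^2)(m-1)=-V_1+O(\delta^4e^{-2|x|}).$$

Integration by parts leaves $-\int(V_1-\eta^2V_2)S^2$, which proves (11).

*Proof, strong regime.* The equation for $\zeta$ gives the exact formula

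$$\begin{aligned}R={}&\big(-bQ_1',\ (Z-b\partial_x)(Q_2-2\eta e^{-\kappa y})\big)+(m-1)n_QQ\\&+m\,(2z\operatorname{Re}Q_2+z^2)\,\Phi+(mn_Q-ic\kappa)(0,z).\end{aligned}$$

We have $|S-2e^{-\kappa y}|\le e^{-2\kappa y}$ and $|Q_2-\eta S|\le C\delta\langle y\rangle e^{-D|y|}$, with similar bounds on derivatives. The first line is thus $\tilde O(\delta^2e^{-(1-\kappa)|x|})$.

For the second line, use $|z|\le C\delta e^{-\kappa|x|}$ and

$$e^{-D|x|-D|y|}\le C\delta\,e^{-2D\operatorname{dist}(x,[a,0])}.$$

Differentiation in $a$ preserves these bounds, and differentiation in $c$ costs at most $\tilde O(\delta^{-1})$.

Now insert $\partial_a\Phi=-Q'+\kappa(0,z)$ in (10). The $z$ part contributes $\tilde O(\delta^3)$. The terms of $R$ localized at the impurity contribute $O(\delta^{2+\gamma_0})$, because $Q'$ is exponentially localized at $x=a$. In the remaining terms we may put $m=1$ and $c=0$, which leaves

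$$\partial_ah=2\eta\kappa^2\int z\,(S^3)'\,dy+O(\delta^{2+\gamma_0}).$$

By (4), $z=2\eta e^{2\kappa a}e^{\kappa y}\big(r+O(e^{\gamma'(a+y)})\big)$ for small $\gamma'>0$. Since $\int e^{\kappa y}(S^3)'dy=-2$, the main term is $-8\kappa^2\eta^2re^{2\kappa a}$. This is (11). ∎

By (10) and Lemma 1,

$$\partial_ah=O(\delta^2),\qquad |\partial_a^2h|+\delta|\partial_a\partial_ch|+|\partial_ch+c\Omega|=\tilde O(\delta^2).\tag{12}$$

### B. Modulation and coercivity

We fix the four parameters $a,c,\theta_1,\theta_2$ by one complex and two real conditions:

$$\int m\,\overline{\partial_a\Phi}\cdot w=0,\qquad \operatorname{Im}\int S^2Tw_1=\operatorname{Im}\int Sw_2=0.\tag{13}$$

As $\delta\to0$, the Jacobian becomes diagonal by parity. Up to sign, its entries are $\|Q_0'\|^2$, $M/2$, $\int S^2T^2$ and $\eta\int S^2$. The implicit function theorem gives $C^1$ parameters as long as $d$ is small. At $t_-$ we have $z=O(\delta^{40})$, so imposing (13) shifts the parameters by $O(\delta^{3/2})$ and leaves $d(t_-)\le C\delta^{3/2}$.

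Equation (2) becomes

$$iw_t=G(\Phi+w)-G(\Phi)+R+\dot\theta(\Phi+w)-i(\dot a-c)\partial_a\Phi-i\dot c\,\partial_c\Phi .\tag{14}$$

Differentiating (13) and inverting the Jacobian gives

$$|\dot a-c|+|\dot c|+|\dot\theta|\le Cd+\tilde O(\delta^2).\tag{15}$$

By (13), the energy has the exact expansion

$$F(\psi)=h+2\langle R,w\rangle+\mathcal E,\tag{16}$$

where

$$\mathcal E=\int m\Big[\tfrac12|w_x|^2+(Z+\omega)|w_2|^2+mn_\Phi|w|^2+\tfrac12m\nu^2\Big].$$

Let $e_k$ be the finitely many real normalized eigenfunctions of $\mathcal H$ with eigenvalues $\lambda_k<-\omega$, and put $\beta_k=\int me_kw_2$. Under the hypotheses of part (ii) there are none.

**Lemma 2.** *For suitable constants $C_0,C$ and small $\delta$, conditions (13) imply*

$$d^2/C\le\mathcal E+C_0\sum|\beta_k|^2\le Cd^2 .$$

*The same holds for $\Phi=Q$ and any $|a|\ge L$.*

*Proof.* The upper bound is immediate. For real pairs $f,g$, set

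$$B(f,g)=\int\tfrac12f'\cdot g'-\kappa^2S^2f\cdot g+\omega f_2g_2 .$$

Direct calculation gives

$$B(\Xi,f)=-\int Q_0'\cdot f,\qquad B(\Xi,\Xi)=-M/2.\tag{17}$$

If $f_1(0)=0$, integration by parts on each half-line gives

$$B(f,f)=\tfrac12\int T^2\big[(f_1/T)'\big]^2+S^2\big[(f_2/S)'\big]^2 .$$

Suppose that $\int Q_0'\cdot f=0$, and put $s=\kappa f_1(0)$. Then

$$B(f,f)=B(f-s\Xi,f-s\Xi)+Ms^2/2\ge0 .$$

Equality forces $s=0$, $f_2\propto S$, and $f_1\propto T$ on each half-line. The constraint makes the two half-line constants equal. So equality holds only for $f=(\alpha_1T,\alpha_2S)$.

By the spectral theorem, for large $C_0$ the form

$$\mathcal B(w)=\int m\big[\tfrac12|w_x|^2+(Z+\omega)|w_2|^2\big]+C_0\sum|\beta_k|^2$$

controls $\|w_x\|^2+\|w_2\|^2$. Write $w=f+ig$. On $|y|\le1$ we have $m=1+o(1)$ and $\nu=2Q_0\cdot f+o(d)$. We keep half of the $\nu^2$ term in $\mathcal E$ and restrict the other half to $|y|\le1$. It then suffices to show that

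$$\mathcal B(w)+\int m^2n_\Phi|w|^2+\int_{|y|\le1}(Q_0\cdot f)^2$$

controls $\|w_x\|^2+|w_1(a)|^2+\|w_2\|^2$.

If it does not, there are $\delta_n\to0$ and normalized $w^{(n)}$ satisfying (13) for which this expression has limit superior at most zero. In the variable $y$, a subsequence converges weakly and locally uniformly to some $f+ig$. The last two integrals and the conditions (13) pass to the limit.

For the first term, use $\mathcal B(w^{(n)})\ge2\mathcal B(w^{(n)},\varphi)-\mathcal B(\varphi)$ with smooth compactly supported $\varphi(y)$. Pass to the limit and take the supremum over $\varphi$. We obtain

$$B(f,f)+B(g,g)+\int_{-1}^1(Q_0\cdot f)^2\le0 .$$

Hence $f$ and $g$ both have the form $(\alpha_1T,\alpha_2S)$. The last integral forces $f=0$, and the phase conditions force $g=0$. Then $w_1^{(n)}(a)\to0$ and $\mathcal B(w^{(n)})\to0$, contradicting the normalization. The argument for $\Phi=Q$ is identical. ∎

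### C. Refined equations of motion

The bounds (15) are too weak to close the argument. We improve them by removing two total time derivatives.

**Lemma 3.** *We have*

$$\Omega\dot c=\partial_ah+O(d^2)+\tilde O(\delta^3).\tag{18}$$

*Moreover, there are functions $\Lambda=\tilde O(d^2)$ and $\xi=O(\delta^{-1/2}d)$ such that*

$$\Omega\dot c-\dot\Lambda=\partial_ah+o(d^2)+\tilde O(\delta^3),\tag{19}$$

$$\dot a-c-\dot\xi=O(\delta^{1/2}d)+\tilde O(\delta^2).\tag{20}$$

*Proof of (18).* Pair (14) with $2\partial_a\Phi$. By (13), the left side is $2\langle w,i\dot a\,\partial_a^2\Phi+i\dot c\,\partial_a\partial_c\Phi\rangle$.

Since $G'(\Phi)$ is symmetric, the linear part of $G(\Phi+w)-G(\Phi)$ gives $2\langle w,\partial_aR+ic\,\partial_a^2\Phi\rangle$. Its nonlinear part is $m(|w|^2\Phi+\nu w)$. Also $\int m\,\partial_a|\Phi_j|^2=\tilde O(\delta^2)$. Replacing $m,\Phi$ by $1,Q$ in the quadratic terms costs $\tilde O(\delta^3)$. Thus

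$$\Omega\dot c=\partial_ah-\mathcal N+O(d|\dot c|)+\tilde O(\delta^3),$$

where

$$\mathcal N=\int n_Q'|w|^2+2\operatorname{Re}\int\bar w\cdot\big[(\nu+\dot\theta)Q'+i(\dot a-c)Q''\big].$$

By (15), $\mathcal N=O(d^2)+\tilde O(\delta^3)$. Hence $\dot c=O(\delta^2)$ and $d|\dot c|=O(\delta^3)$, which gives (18).

*Proof of (19).* Let $\chi_1$ be smooth, equal to one on $[-1,1]$, and supported in $[-2,2]$. Set

$$\chi=\chi_1(y/\sqrt L),\qquad \Lambda=\int\chi\operatorname{Im}(\bar w\cdot w_x).$$

On the support of $\chi$, the functions $b$, $m-1$, $Z$ and $z$ are $O(\delta)$. There, up to $\tilde O(\delta^2)$ in $L^2$,

$$iw_t=-\tfrac12w_{xx}+(n_Q+\omega\Pi)w+(\nu+\dot\theta)(Q+w)+i(\dot a-c)Q',\tag{21}$$

and to the same accuracy $\nu$ may be computed with $Q$ in place of $\Phi$. Differentiation gives

$$\dot\Lambda=\operatorname{Re}\int\overline{iw_t}\cdot(2\chi w_x+\chi'w)+\tilde O(\delta d^2).$$

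The four terms of (21) contribute, in order,

$$\int\chi'|w_x|^2-\tfrac14\chi'''|w|^2,\qquad\qquad -\int\chi\,n_Q'|w|^2,$$

$$\sum_j\int(\nu+\dot\theta_j)\Big[\chi\,\partial_x\nu_j-2\chi\operatorname{Re}(\bar Q_j'w_j)+\tfrac12\chi'(\nu_j+|w_j|^2)\Big],$$

$$-(\dot a-c)\operatorname{Re}\int\bar w\cdot i(2\chi Q''+\chi'Q').$$

The terms with $\partial_x\nu_j$ integrate to $-\frac12\int\chi'\nu^2-\sum_j\dot\theta_j\int\chi'\nu_j$. Every term containing a derivative of $\chi$ is then $O(L^{-1/4}d^2)+\tilde O(\delta^3)$. The other terms have exponentially localized coefficients and sum to $-\mathcal N+o(d^2)+\tilde O(\delta^3)$. This proves (19).

*Proof of (20).* The natural test function is $\Xi$, but it does not decay. We split it as

$$\Xi=\Gamma+(T^2/\kappa,0),\qquad \Gamma=(S^2/\kappa,\ \eta yS).$$

Write $w=f+ig$. Testing the imaginary part of (14) against $\Gamma$ gives

$$\frac d{dt}\int\Gamma\cdot f=B(\Gamma,g)+(\dot a-c)\int\Gamma\cdot Q_0'+\tilde O(\delta^2).\tag{22}$$

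For the other piece we use conservation of dark atoms. Let $j_1=\operatorname{Im}(\bar uu_x)$, and let $j_Q=c(|Q_1|^2-1)$ be its value on the soliton. Then $\|j_1-j_Q\|\le Cd$, and

$$\partial_t(m\nu_1)=-\partial_x[m(j_1-j_Q)]-m'j_Q+m(\dot a-c)(|Q_1|^2)'-m\dot c\,\partial_c|Q_1|^2 .$$

Test this against $A=T\chi_1(\delta y)/(2\kappa)$. Since $\|A\|\le C\delta^{-1/2}$ and $\|A'-S^2/2\|\le C\delta^{1/2}$,

$$\frac d{dt}\int Am\nu_1=\frac12\int S^2(Tg_1'-T'g_1)+\frac{\dot a-c}\kappa\int T^2T'+O(\delta^{1/2}d)+\tilde O(\delta^2).\tag{23}$$

Integration by parts shows that the first term on the right equals $B((T^2/\kappa,0),g)$.

Add (22) and (23). The coefficient of $\dot a-c$ becomes $M/2$. The terms in $g$ sum to $B(\Xi,g)$, which is $\tilde O(\delta d)$ by (17) and (13). Thus (20) holds with

$$\xi=\frac2M\int(\Gamma\cdot f+Am\nu_1).\qquad ∎$$

### D. The collision

By (12) and (18), $\frac d{dt}\partial_ah=\tilde O(\delta^3)$. Combining (12), (19) and (20), and then using Young's inequality, gives

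$$\frac d{dt}\big(h-\xi\,\partial_ah+c\Lambda\big)=o(\delta d^2)+\tilde O(\delta^{5/2}d+\delta^4)=o(\delta d^2)+\tilde O(\delta^4).\tag{24}$$

In the strong regime we must also control the $\beta_k$. Each $e_k$ decays at a rate strictly greater than $\kappa$. Hence $e_k\Phi_2$, $e_k\partial_a\Phi_2$ and $e_kn_\Phi$ are $O(e^{\kappa a})$ in $L^1\cap L^2$. Put

$$\tilde\beta_k=\beta_k+(\lambda_k+\omega)^{-1}\int me_kR_2 .$$

By Lemma 1, the added term is $\tilde O(\delta^2)$ and its time derivative is $\tilde O(\delta^3)$. Projecting (14) on $e_k$ gives

$$i\,\frac{d\tilde\beta_k}{dt}=(\lambda_k+\omega)\tilde\beta_k+O\big((e^{\kappa a}+d)\,d\big)+\tilde O(\delta^3).$$

The first term does not change the modulus, and $d=o(\delta)$. Therefore

$$\frac d{dt}|\tilde\beta_k|^2\le\big(Ce^{\kappa a}+o(\delta)\big)d^2+\tilde O(\delta^4).\tag{25}$$

Integrate (24) and (25), and use (16), conservation of $F$, and Lemma 2. The boundary terms satisfy

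$$|\xi\,\partial_ah|+|\langle R,w\rangle|+|c\Lambda|\le C\delta^{3/2}d+o(d^2)$$

and can be absorbed. We find

$$d^2(t)\le\tilde O(\delta^3)+\int_{t_-}^t\big(o(\delta)+Ce^{\kappa a}\big)d^2\,dt',$$

where the term $e^{\kappa a}$ occurs only in the strong regime. In that regime $\int e^{\kappa a}dt\le C\int e^{\kappa X}d\tau<\infty$. The time interval has length $O(L/\delta)$, so Gronwall's inequality gives

$$d^2\le\tilde O(\delta^3)\,e^{o(L)}=\delta^{3-o(1)}.\tag{26}$$

It remains to compare the trajectories. Put $\tau=\delta t$, $Y=a-\xi-a_*$ and $\gamma_1=\min(\gamma_0,\frac12)$. By (11), (18), (20) and (26),

$$\frac{dY}{d\tau}=\frac c\delta+O(\delta^{\gamma_1}),\qquad M\frac d{d\tau}\frac c\delta=-U'(Y)+O(\delta^{\gamma_1}).$$

The initial mismatch with $(X,X')$ is $O(\delta^{1/2})$. The coefficient $U''(X(\tau))$ decays exponentially as $|\tau|\to\infty$, so solutions of the variational equation about $X$ grow at most linearly. Its propagator is thus $O(L^2)$ on our interval.

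Duhamel's formula now bounds the trajectory error by $\tilde O(\delta^{\gamma_1}+\delta^{2\gamma})$. For $0<\gamma<\gamma_1$, this bound and (26) strictly improve (6). Continuity proves part (i).

### E. After the collision

At $t_+$ we have $z=O(\delta^{40})$, so we may use $\Phi=Q$ from now on. Reflecting $x$ if necessary, we assume that $c_+=c(t_+)>0$ and $a(t_+)>41L/\kappa$. Put

$$s=\delta(t-t_+),\qquad \ell=\sqrt{25L^2+s}.$$

We work on an interval where

$$d\le\delta^p,\qquad |c-c_+|\le\delta^p,\qquad a\ge40L/\kappa+\sigma s/2 .\tag{27}$$

Then $a\ge8\ell/\kappa$, and all overlaps of the soliton tails with the impurity or with $x\le2\ell$ are $O(e^{-2\ell})$. In particular, (15) still holds. Evaluating the free soliton energy in (16) gives

$$F=\mathcal F(c)+\mathcal E+O(e^{-2\ell}),\qquad \mathcal F=\tfrac43D^3+2\eta^2D,\qquad \mathcal F'=-Mc+O(c^3).\tag{28}$$

Fix $y_0$ so large that $\rho=|u|^2\ge3/4$ for $|y|\ge y_0$. On these two half-lines, let $\vartheta$ be the continuous argument of $e^{-i\theta_1}u$, chosen near $0$ at $y_0$ and near $\pi$ at $-y_0$.

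Now let $\chi=\chi_2(x/\ell)$, where $\chi_2$ rises smoothly and monotonically from $0$ to $1$ on $[1,2]$. With $j=\operatorname{Im}(\bar\psi\cdot\psi_x)$, define the localized momentum

$$P=\int_{|y|<y_0}j-[\vartheta]_{-y_0}^{y_0}+\int_{|y|>y_0}\chi\,(j-\vartheta_x).$$

The outer density $j-\vartheta_x=(\rho-1)\vartheta_x+\operatorname{Im}(\bar vv_x)$ is integrable. Moving the junction points $\pm y_0$ does not change $P$. Its variation in a direction $\varphi$ is

$$2\int\chi\operatorname{Im}(\bar\varphi\cdot\psi_x)-\int\chi_x\operatorname{Im}\big[(1-\rho^{-1})\bar u\varphi_1+\bar v\varphi_2\big].\tag{29}$$

Let $\mathcal P(c)$ be the value of $P$ on $Q_c$ with $\chi=1$. The travelling-wave equation and (29) give $\mathcal F'=c\,\mathcal P'$.

**Lemma 4.** *Under (27),*

$$P=\mathcal P(c)+O(d^2+e^{-2\ell}),\qquad \dot P\ge-C\ell^{-3}d^2-Ce^{-2\ell}.$$

*Proof.* In the outer region, $\rho$ and $\vartheta_x=j_1/\rho$ differ from their soliton values by $O(d)$ in $L^2$. The product of these differences contributes $O(d^2)$. The terms linear in them have exponentially decaying coefficients, so they can be linearized in $w$ with error $O(d^2)$. The bright and inner parts can be linearized with the same error.

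The resulting linear term is (29) with $\psi=Q$ and $\varphi=w$. It is $O(e^{-2\ell})$ by (13). This proves the first claim.

For the second, put $\varphi=-iG(\psi)$ in (29). The impurity terms are $O(e^{-2\ell})$. Integration by parts gives

$$\begin{aligned}\dot P={}&\int\chi_x\Big[\Big(1-\frac1{2\rho}\Big)|u_x|^2+|v_x|^2+\frac{n_\psi^2}2+\frac{\rho_x^2}{4\rho^2}\Big]\\&-\frac14\int\chi_{xxx}\big(\rho-1-\ln\rho+|v|^2\big)+\int\chi_t\,(j-\vartheta_x)+O(e^{-2\ell}).\end{aligned}$$

The first bracket is at least $|\psi_x|^2/3$. Since $|\chi_t|\le\delta\chi_x/\ell$,

$$|\chi_t(j-\vartheta_x)|\le\tfrac13\chi_x|\psi_x|^2+C\delta^2\ell^{-2}\chi_x\big[(\rho-1)^2+|v|^2\big].$$

Finally, $\rho-1-\ln\rho\le C(\rho-1)^2$, and the integral of $(\rho-1)^2+|v|^2$ over $[\ell,2\ell]$ is $O(d^2+e^{-2\ell})$. ∎

The square-root growth of $\ell$ makes both errors integrable:

$$\delta\int_{t_+}^\infty\ell^{-3}dt=\frac2{5L},\qquad \int_{t_+}^\infty e^{-2\ell}dt=\tilde O(\delta^9).$$

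Let $d_*^2=\delta^3+\sup_{[t_+,t]}d^2$. Conservation of $F$ and (28) give $|c-c_+|\le Cd_*^2/\delta$. The function $\mathcal F-c_+\mathcal P$ is stationary at $c_+$, so it changes by only $O(d_*^4/\delta^2)=o(d_*^2)$.

By Lemma 4, $F-c_+P$ can increase by at most $Cd_*^2/L$. On the other hand,

$$F-c_+P=\mathcal F(c)-c_+\mathcal P(c)+\mathcal E+O(\delta d^2+e^{-2\ell}).$$

Lemma 2, now without any $\beta_k$, yields

$$d_*^2\le C\big(d^2(t_+)+\delta^3\big)+o(d_*^2).$$

By (26), $d_*^2\le\delta^{3-o(1)}$ and $|c-c_+|\le\delta^{2-o(1)}$, uniformly in $t$. Together with (15), these bounds strictly improve (27). Hence (27) holds for all $t\ge t_+$, and part (ii) follows. ∎

## V. Conclusions and future challenges

We have proved that slow DB solitons scatter as classical particles of mass $2(\kappa+1/\kappa)$, with a bound on the radiation in both components. For weak impurities, this gives the sharp and permanent dichotomy (7). For strong impurities, the amplitude $r$ replaces the overlap integral (3). It shows why identical barriers of any height reflect slow solitons, and why a deepening bright-component well has infinitely many reflection windows.

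The theorem assumes equal coupling constants, a homogeneous far field and low speed. It is not uniform near the threshold (7) or near the edges of the windows. When $r<0$ the potential (5) pulls the soliton towards the impurity, and we have not determined the final state. These intervals are natural candidates for the trapping windows of Ref. [2], but we do not prove trapping. In the reflection windows beyond $E_1$, we control the collision and the return flight, but not all later times. Extending the analysis to these cases, and to a harmonic trap, remains open.

## References

1. Th. Busch and J. R. Anglin, Phys. Rev. Lett. **87**, 010401 (2001).
2. A. Álvarez, J. Cuevas, F. R. Romero, C. Hamner, J. J. Chang, P. Engels, P. G. Kevrekidis and D. J. Frantzeskakis, arXiv:1210.6408.
3. V. Achilleos, P. G. Kevrekidis, V. M. Rothos and D. J. Frantzeskakis, arXiv:1111.2270.
4. M. O. D. Alotaibi and L. D. Carr, arXiv:1804.10339.
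5. N. Bilas and N. Pavloff, arXiv:cond-mat/0501053.
6. D. E. Pelinovsky and P. G. Kevrekidis, arXiv:cond-mat/0610881.
7. C. Lee and J. Brand, arXiv:cond-mat/0505697; T. Ernst and J. Brand, Phys. Rev. A **81**, 033614 (2010).
8. J. Fröhlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal, Commun. Math. Phys. **250**, 613 (2004).
9. J. Holmer and M. Zworski, arXiv:math/0702465.
10. J. Holmer and N. Malik, arXiv:2611.40193.
11. S. Gustafson and T. Inui, *Two-solitons with logarithmic separation for 1D NLS with repulsive delta potential*, preprint (2023).
12. S. López-Martínez, arXiv:2508.19216.
13. M. Kowalczyk, J. Mederski and I. Miranda, arXiv:2610.24261.
14. L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
15. F. Béthuel, P. Gravejat, J.-C. Saut and D. Smets, Indiana Univ. Math. J. **57**, 2611 (2008); P. Gravejat and D. Smets, Proc. London Math. Soc. **111**, 305 (2015).
16. Y. Martel, F. Merle and T.-P. Tsai, Duke Math. J. **133**, 405 (2006); F. Béthuel, P. Gravejat and D. Smets, Ann. Inst. Fourier **64**, 19 (2014).
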